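\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\trind}{trind}
\DeclareMathOperator{\trInd}{trInd}
\DeclareMathOperator{\cmp}{cmp}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Small transfinite dimension of Smirnov's compacta]{Small transfinite dimension of Smirnov's compacta and finite $C$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The small transfinite dimension of every Smirnov compactum $S_\alpha$ is computed. In particular, $\trind S_{\omega+n}=\omega+2$ for all $n\geq 2$. The upper bound comes from a theorem on partitions which applies to all strongly countable-dimensional separable metrizable finite $C$-spaces. The same construction shows that the de Groot--Nishiura spaces $Z_n$ have compactness degree $2$ for all $n\geq 2$.
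\end{abstract}

\maketitle

\section{Introduction}

Valov \cite[Corollary 2.6]{va} showed that a paracompact space is a finite $C$-space in the sense of Borst \cite{bo} exactly when it contains a compact $C$-space $K$ such that all closed sets missing $K$ are finite-dimensional. Such a space is infinite-dimensional only at a compact kernel, and one would like to know how the kernel governs its transfinite dimensions. The model examples are Smirnov's compacta $S_\alpha$, $\alpha<\omega_1$. Here $S_0$ is a point, $S_{\alpha+1}=S_\alpha\times I$ with $I=[0,1]$, and for a limit ordinal $\lambda$ the space $S_\lambda$ is the one-point compactification of the sum of all $S_\gamma$, $\gamma<\lambda$.

Smirnov \cite{sm} proved in 1959 that $\trInd S_\alpha=\alpha$. Finding the small transfinite dimension $\trind S_\alpha$ is an old problem of infinite dimension theory (see \cite{lu2}, \cite{ch} and \cite[Chapter 7]{en}). Levshenko's inequality $\trInd\leq\omega\cdot\trind$ for compacta \cite{le}, later sharpened by Luxemburg \cite{lu2}, gives lower bounds. Luxemburg \cite{lu1}, \cite{lu2} discovered that $\trind S_{\omega+3}=\omega+2$, so that the two transfinite dimensions differ on compacta. Chatyrko \cite{ch} improved Luxemburg's upper bounds to $\trind S_{\lambda+n}\leq\lambda+m$ with $m$ of order $\log_2n$. To our knowledge this is the best earlier estimate, and it was not known whether the finite part of $\trind S_{\omega+n}$ remains bounded.

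We solve the problem for all $\alpha$. The reason behind the answer is that a finite-dimensional kernel, whatever its dimension, can be disposed of in two inductive steps.

From now on all spaces are separable and metrizable. Let $K_0(X)$ be the closed set of all points of $X$ having no finite-dimensional neighborhood. Put $K_{\delta+1}(X)=K_0(K_\delta(X))$, and $K_\delta(X)=\bigcap_{\delta'<\delta}K_{\delta'}(X)$ for limit $\delta$. This is a kernel construction in the sense of Stone \cite{st}, and it is closely related to Henderson's $D$-dimension \cite{he}.

\begin{theorem}\label{general}
Suppose that $K_\delta(X)$ is locally finite-dimensional for some $\delta<\omega_1$. Then between any two disjoint closed subsets of $X$ there is a partition $L$ with $\trind L\leq\omega+\delta+1$. In particular, $\trind X\leq\omega+\delta+2$.
\end{theorem}

Every infinite ordinal is uniquely of the form $\omega+\omega\cdot\delta+n$ with $n<\omega$. Since $S_n=I^n$ for finite $n$, the next theorem completes the computation.

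\begin{theorem}\label{smirnov}
Let $\alpha=\omega+\omega\cdot\delta+n<\omega_1$, where $n<\omega$. Then
\[
\trind S_\alpha=
\begin{cases}
\omega+\delta+2 & \text{if } n\geq 2,\\
\omega+\delta+1 & \text{if $n=1$, or if $n=0$ and $\delta$ is a successor},\\
\omega+\delta & \text{if $n=0$ and $\delta$ is zero or a limit ordinal}.
\end{cases}
\]
\end{theorem}

For example, $\trind S_\alpha=\omega+2$ whenever $\omega+2\leq\alpha\leq\omega\cdot2+1$, and $\trind S_{\omega^2}=\omega\cdot 2$.

A parallel problem concerns the compactness degree $\cmp$. De Groot and Nishiura \cite{gn} asked for the compactness degree of
\[
Z_n=I^{n+1}\setminus\bigl((0,1)^n\times\{0\}\bigr),
\]
a candidate for a counterexample to de Groot's conjecture that $\cmp X$ is the least dimension of a remainder in a compactification of $X$. For $Z_n$ this least dimension is $n$, and $\cmp Z_n=n$ for $n\leq2$ (see \cite{gn}, \cite{an}). Pol \cite{po} disproved the conjecture with a different space. Chatyrko and Hattori \cite{chh} showed that $\cmp Z_n<n$ for $n\geq 5$, again with an upper bound logarithmic in $n$. We obtain the exact value.

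\begin{theorem}\label{compactness}
Suppose that the points at which $X$ is not locally compact form a locally compact and locally finite-dimensional subspace. Then $\cmp X\leq2$. In particular, $\cmp Z_n=2$ for every $n\geq 2$.
\end{theorem}

Recall that $\trind\emptyset=-1$, and $\trind X\leq\xi$ if each point of $X$ has arbitrarily small open neighborhoods whose boundaries have $\trind<\xi$. This invariant is monotone with respect to subspaces, it can be checked on an open cover, and its finite values agree with $\dim$. The definition of $\cmp$ is the same, with finite values only, except that $\cmp X=-1$ means that $X$ is compact. It is monotone with respect to closed subspaces. A closed set $L$ is a partition between $A_0$ and $A_1$ if its complement is the union of two disjoint open sets containing $A_0$ and $A_1$, respectively. Standard facts of dimension theory are taken from \cite{en}.

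The arguments of Luxemburg and Chatyrko use decompositions that become finer and finer near the kernel, and each inductive step roughly halves the relevant finite dimension. We also use such decompositions, but we assign a separate grid to each ball from a countable family. The grids are in general position, as in the covers of Kolmogorov and Ostrand \cite{os}. We then construct one partition which can be cut around each ball without touching the grid of that ball. The new ingredient is Proposition~\ref{key}, where these demands are reconciled by means of maps into Cayley trees. It is proved in Section 2. Theorem~\ref{general} is proved in Section 3 and Theorem~\ref{smirnov} in Section 4. The lower bounds there follow the classical method of Smirnov and Levshenko. Section 5 contains the proof of Theorem~\ref{compactness} and some corollaries.

\section{Some preliminary results}

Let $G$ be the free product of groups of order two with generators $e_T$, where $T$ runs over the finite subsets of $\N=\{1,2,\dots\}$. We write $e=e_\emptyset$. For finite $J\subset\N$ let $G_J$ be generated by all $e_T$ with $T\subset J$. Let $\pi_J\colon G\to G_J$ be the homomorphism with $\pi_J(e_T)=e_{T\cap J}$. For disjoint $N,F\subset J$ put
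\[
H_J(N,F)=\langle e_T: N\subset T\subset J\setminus F\rangle .
\]
Uniqueness of reduced words gives the first of the following identities, and the second is checked on generators:
\begin{gather}
H_J(N,F)=H_J(\emptyset,F)\cap\bigcap_{k\in N}H_J(\{k\},\emptyset),\label{inter}\\
\pi_R(H_J(N,F))=H_R(N\cap R,F\cap R)\quad\text{for }R\subset J.\label{proj}
\end{gather}

The first lemma is a cubical form of Moore's argument that simplicial groups satisfy the Kan condition (see \cite[\S17]{ma}).

\begin{lemma}\label{fill}
Let $J\neq\emptyset$ and let $C\subset G_J$ be a left coset of $H_J(N,F)$. Suppose that $x_R\in\pi_R(C)$ is given for every proper subset $R$ of $J$, and that $\pi_{R'}(x_R)=x_{R'}$ for $R'\subset R$. Then there is $x\in C$ with $\pi_R(x)=x_R$ for all these $R$.
\end{lemma}

\begin{proof}
Put $H=H_J(N,F)$ and $d_k=\pi_{J\setminus\{k\}}$ for $k\in J$. Define a homomorphism $s_k\colon G_{J\setminus\{k\}}\to G_J$ by $s_k(e_T)=e_{T\cup\{k\}}$ if $k\in N$, and by $s_k(e_T)=e_T$ otherwise. Then $d_ks_k$ is the identity, $s_k(d_kH)\subset H$, and $d_ls_k=s_kd_l$ for $l\neq k$.

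Start with any $x\in C$ and treat the elements $k\in J$ one at a time. The element $y=d_k(x)^{-1}x_{J\setminus\{k\}}$ belongs to $d_kH$. Hence $x'=xs_k(y)$ belongs to $C$, and $d_k(x')=x_{J\setminus\{k\}}$. If $l$ was treated earlier, then $d_l(x)=x_{J\setminus\{l\}}$. So $d_ld_k(x)=x_{J\setminus\{k,l\}}$, which gives $d_l(y)=1$ and $d_l(x')=d_l(x)$. Replace $x$ by $x'$. At the end $d_k(x)=x_{J\setminus\{k\}}$ for all $k\in J$, and this suffices.
\end{proof}

For the rest of this section we fix a metric space $(X,d)$, nonempty closed sets $A_0,A_1\subset X$, points $p_i\in X$ and positive numbers
\[
\rho_1\geq\rho_2\geq\cdots,\qquad 2\rho_1<d(A_0,A_1).
\]
For finite $J\subset\N$ and $p\in X$, define the disjoint sets of \emph{near} and \emph{far} indices
\begin{align*}
N(J,p)&=\{k\in J: d(p,p_k)\leq 2^{-|J|}\rho_k\},\\
F(J,p)&=\{k\in J: d(p,p_k)\geq(2-2^{-|J|})\rho_k\}.
\end{align*}
Both conditions become weaker when $J$ is replaced by a subset.

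Suppose elements $g_k(J)\in G_J$, $k\in J$, are given such that
\begin{equation}\label{coherent}
\pi_R(g_k(J))=g_k(R)\quad\text{whenever }k\in R\subset J.
\end{equation}
For disjoint $N,F\subset J$ we then put
\[
Q_J(N,F)=H_J(\emptyset,F)\cap\bigcap_{k\in N}g_k(J)H_J(\{k\},\emptyset),
\]
and $Q(J,p)=Q_J(N(J,p),F(J,p))$. The set $Q_J(N,F)$ decreases as $N$ and $F$ increase. By \eqref{inter}, it is empty or a left coset of $H_J(N,F)$. If it is nonempty, then \eqref{proj} and \eqref{coherent} imply
\begin{equation}\label{qproj}
\pi_R(Q_J(N,F))=Q_R(N\cap R,F\cap R)\quad\text{for }R\subset J.
\end{equation}
Indeed, the left side is contained in the right side, and both are cosets of the same subgroup.

\begin{lemma}\label{cosets}
There are elements $g_k(J)$ satisfying \eqref{coherent} such that $Q(J,p)\neq\emptyset$ for all finite $J\subset\N$ and all $p\in X$. Moreover, $e^\epsilon\in Q(J,p)$ if $p\in A_\epsilon$, $\epsilon=0,1$.
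\end{lemma}

\begin{proof}
Write $J_{<k}=\{l\in J:l<k\}$. By induction on $j$ we construct elements $x_j(J)\in G_J$ for all $J\subset\{1,\dots,j-1\}$, and we set $g_k(J)=x_k(J_{<k})$ for $k\in J$. Thus $Q(J,p)$ is defined once $x_k$ has been constructed for all $k\in J$. We require:
\begin{itemize}
\item[(a)] $\pi_R(x_j(J))=x_j(R)$ for $R\subset J$;
\item[(b)] $x_j(J)\in Q(J,p_j)$;
\item[(c)] $x_j(J)=e^\epsilon$ if $d(p_j,A_\epsilon)\leq2^{-|J|}\rho_j$.
\end{itemize}
Condition (a) implies \eqref{coherent}. The inequality in (c) holds for at most one $\epsilon$, because $2\rho_j<d(A_0,A_1)$.

\medskip\noindent
\emph{Claim. Suppose $x_k$ has been constructed for all $k\in J$, and let $p\in X$. Then $Q(J,p)\neq\emptyset$. If $d(p,A_\epsilon)\leq2^{-|J|}\rho_k$ for all $k\in J$, then $e^\epsilon\in Q(J,p)$.}

\medskip
Let $s=|J|$, $N=N(J,p)$ and $F=F(J,p)$. If $N=\emptyset$, then $Q(J,p)=H_J(\emptyset,F)$ contains both $1$ and $e$. Otherwise put $m=\max N$ and $R=J_{<m}$, so that $|R|\leq s-1$. We show that $g=g_m(J)=x_m(R)$ belongs to $Q(J,p)$.

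Clearly $g\in g_m(J)H_J(\{m\},\emptyset)$. If $k\in N$ and $k<m$, then
\[
d(p_m,p_k)\leq2^{-s}(\rho_m+\rho_k)\leq2^{-|R|}\rho_k,
\]
so $k\in N(R,p_m)$. Since $g_k(R)=g_k(J)$, condition (b) gives $g\in g_k(J)H_J(\{k\},\emptyset)$. If $k\in F\cap R$, then
\[
d(p_m,p_k)\geq(2-2^{-s})\rho_k-2^{-s}\rho_m\geq(2-2^{-|R|})\rho_k,
\]
so $k\in F(R,p_m)$. Hence, by (b), $g\in H_R(\emptyset,F\cap R)\subset H_J(\emptyset,F)$. Thus $g\in Q(J,p)$.

Under the additional assumption, every $k\in N$ satisfies
\[
d(p_k,A_\epsilon)\leq2^{1-s}\rho_k\leq2^{-|J_{<k}|}\rho_k .
\]
Then $g_k(J)=e^\epsilon$ by (c). Since also $e^\epsilon\in H_J(\emptyset,F)$, we get $e^\epsilon\in Q(J,p)$. The claim is proved.

\medskip
Now suppose $x_k$ is constructed for $k<j$. We define $x_j(J)$ by induction on $|J|$. Choose $x_j(\emptyset)\in G_\emptyset=\{1,e\}$ subject to (c), and let $J\neq\emptyset$.

If $d(p_j,A_\epsilon)\leq2^{-|J|}\rho_j$ for some $\epsilon$, put $x_j(J)=e^\epsilon$. Then (a) follows from (c) for the proper subsets of $J$. Condition (b) follows from the claim, since $\rho_j\leq\rho_k$ for $k\in J$.

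In the remaining case (c) imposes nothing. Let $N=N(J,p_j)$ and $F=F(J,p_j)$. By the claim, $C=Q(J,p_j)$ is a left coset of $H_J(N,F)$. For a proper subset $R$ of $J$ we have $N\cap R\subset N(R,p_j)$ and $F\cap R\subset F(R,p_j)$. Therefore, by (b) and \eqref{qproj},
\[
x_j(R)\in Q(R,p_j)\subset Q_R(N\cap R,F\cap R)=\pi_R(C).
\]
Lemma~\ref{fill} provides $x_j(J)\in C$ satisfying (a). This completes the induction, and the lemma follows from the claim.
\end{proof}

\begin{proposition}\label{key}
Let $\{\Gamma_i:i\in\N\}$ be a locally finite family of closed subsets of a subspace $Y\subset X$. Suppose that each point of $\Gamma_i$ belongs to $\Gamma_j$ for at most $n_i$ indices $j$, where $n_i\in\N$. Put
\[
B_i=\{x\in X:d(x,p_i)\leq2^{-n_i}\rho_i\},\qquad E_i=\{x\in X:d(x,p_i)\geq2\rho_i\}.
\]
Then there is a continuous function $\varphi\colon Y\to I$, equal to $\epsilon$ on $A_\epsilon\cap Y$, with the following property. For every $i$, the set $\Gamma_i\cap\varphi^{-1}([1/3,2/3])$ is the union of two disjoint closed subsets $M_i^+$ and $M_i^-$ of $Y$ such that $M_i^+\cap E_i=\emptyset$ and $M_i^-\cap B_i=\emptyset$.
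\end{proposition}

\begin{proof}
Let $\T_J$ be the Cayley tree of $G_J$. Its vertices are the elements of $G_J$, and $g$ is joined to $ge_T$ by a single edge, labeled $T$. This tree is locally finite. For $R\subset J$, the homomorphism $\pi_R$ extends to a map $\T_J\to\T_R$ taking each edge labeled $T$ linearly onto an edge labeled $T\cap R$. We identify $\T_\emptyset$ with $I$, the vertex $e^\epsilon$ corresponding to $\epsilon$.

The \emph{type} of $y\in Y$ is the quadruple $\theta(y)=(J,N,F,Z)$, where
\begin{gather*}
J=\{i:y\in\Gamma_i\},\qquad N=\{i\in J:y\in B_i\},\\
F=\{i\in J:y\in E_i\},\qquad Z=\{\epsilon:y\in A_\epsilon\}.
\end{gather*}
We consider only types of points of $Y$, and order them by coordinatewise inclusion. There is no infinite increasing chain of types, because $i\in J$ implies $|J|\leq n_i$. The sets $Y_\theta=\{y\in Y:\theta(y)\geq\theta\}$ form a locally finite closed cover of $Y$.

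Take the elements $g_k(J)$ from Lemma~\ref{cosets}, and let $\theta=\theta(y)=(J,N,F,Z)$. Since $|J|\leq n_i$ for $i\in J$, we have $N\subset N(J,y)$ and $F\subset F(J,y)$. So $Q_J(N,F)$ is nonempty, and it contains $e^\epsilon$ if $Z=\{\epsilon\}$. If $Z=\{\epsilon\}$, let $\T_\theta$ be the single vertex $e^\epsilon$. If $Z=\emptyset$, let $\T_\theta$ be the full subgraph of $\T_J$ on the coset $Q_J(N,F)$. In both cases $\T_\theta$ is a locally finite tree, hence an absolute retract, and
\begin{equation}\label{labels}
\text{each edge of $\T_\theta$ has a label $T$ with }N\subset T\subset J\setminus F.
\end{equation}
By \eqref{qproj}, we have $\pi_J(\T_{\theta'})\subset\T_\theta$ whenever $\theta'\geq\theta$.

By downward induction on $\theta=(J,N,F,Z)$ we construct maps $f_\theta\colon Y_\theta\to\T_\theta$ such that
\[
f_\theta|Y_{\theta'}=\pi_J\circ f_{\theta'}\quad\text{for all }\theta'>\theta .
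\]
Suppose that the maps $f_{\theta'}$, $\theta'>\theta$, are constructed. The maps $\pi_J\circ f_{\theta'}$ agree on overlaps, since each of them takes the value $\pi_J(f_{\theta(y)}(y))$ at $y$. They therefore define a continuous map from the closed set $\bigcup_{\theta'>\theta}Y_{\theta'}$ into $\T_\theta$. Let $f_\theta$ be any extension of it over $Y_\theta$.

Put $\varphi(y)=\pi_\emptyset(f_{\theta(y)}(y))$ for $y\in Y$, and $\psi_i(y)=\pi_{\{i\}}(f_{\theta(y)}(y))$ for $y\in\Gamma_i$. These maps are continuous, because they are continuous on the members of locally finite closed covers of their domains. Also $\varphi=\epsilon$ on $A_\epsilon\cap Y$, and $\varphi=\pi_\emptyset\circ\psi_i$ on $\Gamma_i$.

Thus $\Gamma_i\cap\varphi^{-1}([1/3,2/3])$ is the preimage under $\psi_i$ of the union of the closed middle thirds of all edges of $\T_{\{i\}}$. Let $M_i^+$ be the part coming from the edges labeled $\{i\}$, and $M_i^-$ the part coming from the edges labeled $\emptyset$. These sets are closed and disjoint. By \eqref{labels}, $M_i^+$ misses $E_i$ and $M_i^-$ misses $B_i$.
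\end{proof}

\section{Proof of Theorem 1.1}

Let $K$ be closed in $X$. We call a closed set $D\subset X$ \emph{thin at $K$} if every point of $D\cap K$ has arbitrarily small open neighborhoods in $D$ whose boundaries in $D$ are contained in $K$.

\begin{proposition}\label{reduction}
Let $K$ be a closed, locally finite-dimensional subset of $X$, and let $C_0,C_1\subset X$ be disjoint closed sets. Then there are disjoint closed subsets $C_0',C_1'$ of $X\setminus K$ such that every partition $L'$ in $X\setminus K$ between them has the form $L\setminus K$, where $L$ is a partition in $X$ between $C_0$ and $C_1$ with the following property:
\begin{itemize}
\item[$(*)$] every point of $L\cap K$ has arbitrarily small open neighborhoods in $L$ whose boundaries in $L$ are thin at $K$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $K$, $C_0$ and $C_1$ are nonempty. Put $Y=X\setminus K$, and choose disjoint closed neighborhoods $A_0$, $A_1$ of $C_0$, $C_1$.

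\smallskip\noindent
\emph{The metric.} Take a partition of unity $\{\mu_m:m\in\N\}$ on $X$ with locally finite supports, each meeting $K$ in a finite-dimensional set. Put $\kappa=\sum m\mu_m$. For $t\in\N$ let
\[
X_t=\{x\in X:|\kappa(x)-t|\leq1\},\qquad P_t=K\cap X_t.
\]
The set $P_t$ is covered by the first $t+1$ supports, so it is finite-dimensional. By the embedding theorem and the Tietze theorem, there is a bounded map $u_t\colon X\to\R^{q_t}$ which embeds $P_t$. Choose a compatible totally bounded metric $d$ on $X$ such that $d(A_0,A_1)>0$ and all the maps $u_t$ and $\min\{\kappa,t\}$ are uniformly continuous. Such a metric is induced by an embedding into the Hilbert cube which has the relevant countably many functions, rescaled, among its coordinates.

If $P_t\neq\emptyset$, put $h_t(x)=d(x,P_t)$ and define
\[
\Psi_t\colon Y\to\R^{q_t+1},\qquad \Psi_t(x)=\frac{(1,u_t(x))}{h_t(x)} .
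\]
With the maximum norm on $\R^{q_t+1}$, this map has the following property:
\begin{equation}\label{small}
\text{if }x_m\to y\in P_t\text{ and }\|\Psi_t(x_m)-\Psi_t(x'_m)\|\leq1,\text{ then }x'_m\to y.
\end{equation}
Indeed, the first coordinate shows that $h_t(x'_m)\to0$ and $h_t(x'_m)/h_t(x_m)\to1$. The other coordinates then show that $u_t(x'_m)\to u_t(y)$. Choose $y_m\in P_t$ with $d(x'_m,y_m)\to0$. By uniform continuity, $u_t(y_m)\to u_t(y)$. Hence $y_m\to y$, and \eqref{small} follows.

\smallskip\noindent
\emph{The balls.} Put $n(t)=\sum_{t'\leq t+2}(q_{t'}+1)$ and $P'_t=\{x\in K:|\kappa(x)-t|\leq1/2\}$. The sets $P'_t$ cover $K$. For $t,m\in\N$ choose $0<\rho_{t,m}<1/(t+m)$ so that $2\rho_{t,m}<d(A_0,A_1)$ and the closed ball of radius $2\rho_{t,m}$ about any point of $P'_t$ lies in $X_t$. Cover $P'_t$ by finitely many open balls of radius $2^{-n(t)}\rho_{t,m}$ with centers in $P'_t$.

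Only finitely many of the numbers $\rho_{t,m}$ exceed a given positive number. So we can enumerate all these balls, with centers $p_i$ and associated indices $(t_i,m_i)$, in such a way that the sequence $\rho_i=\rho_{t_i,m_i}$ is nonincreasing. Put $n_i=n(t_i)$. For every $x\in K$ there are indices $i$ with $d(x,p_i)<2^{-n_i}\rho_i$ and with $\rho_i$ arbitrarily small.

\smallskip\noindent
\emph{The grids.} Let $\Gamma_i$ be the set of all $x\in Y\cap X_{t_i}$ such that $h_{t_i}(x)\leq1/i$ and some coordinate of $\Psi_{t_i}(x)$ belongs to $\frac1{i+1}+\Z$. These sets are closed in $Y$. They form a locally finite family in $Y$, because $\Gamma_i$ lies within distance $1/i$ of $K$.

The sets $\frac1{i+1}+\Z$ are pairwise disjoint. Hence, for fixed $t$, a point belongs to at most $q_t+1$ of the sets $\Gamma_i$ with $t_i=t$. Since $X_t\cap X_{t'}=\emptyset$ for $t'>t+2$, each point of $\Gamma_i$ belongs to at most $n_i$ members of the family. Thus Proposition~\ref{key} applies. We take $\varphi$, $B_i$, $E_i$ and $M_i^\pm$ from it, and put
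\[
C'_0=\varphi^{-1}([0,1/3]),\qquad C'_1=\varphi^{-1}([2/3,1]).
\]

\medskip\noindent
\emph{Claim. A closed set $D\subset X$ which lies in $X_{t_i}$ and misses $\Gamma_i$ is thin at $K$.}

\medskip
Write $t=t_i$, and let $y\in D\cap K\subset P_t$. The set $D'=\{x\in D\setminus K:h_t(x)<1/i\}$ is open in $D$. The map $\Psi_t$ takes it into a union of disjoint open unit cubes. Call the preimages in $D'$ of these cubes \emph{cells}. They form a partition of $D'$ into open sets.

Let $U_\sigma$ be the open $\sigma$-ball about $y$ in $D$, and let $V_\sigma$ be the union of $U_\sigma$ and all cells meeting it. Then $V_\sigma$ is open in $D$. By \eqref{small}, its diameter tends to $0$ with $\sigma$. So for small $\sigma$ we have $h_t\leq1/(2i)$ on $V_\sigma$. Then $V_\sigma\setminus K$ is a union of cells, hence closed in $D'$, and its closure in $D\setminus K$ lies in $D'$. Therefore the boundary of $V_\sigma$ in $D$ is contained in $K$. The claim is proved.

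\medskip
Let $L'$ be a partition in $Y$ between $C'_0$ and $C'_1$. Write $Y\setminus L'=O_0\cup O_1$ with disjoint open sets $O_\epsilon\supset C'_\epsilon$. Since $A_\epsilon\cap Y\subset O_\epsilon$, the open sets $O_\epsilon\cup\Int A_\epsilon$, $\epsilon=0,1$, are disjoint. The complement $L$ of their union is a partition in $X$ between $C_0$ and $C_1$, and $L\setminus K=L'$.

To check $(*)$, let $x\in L\cap K$, and choose $i$ with $d(x,p_i)<2^{-n_i}\rho_i$ and $\rho_i$ as small as we wish. The sets
\[
L'\cap(B_i\cup M_i^+)\quad\text{and}\quad L'\cap(E_i\cup M_i^-)
\]
are disjoint and closed in $L'$. Enclose them in disjoint open subsets $W^+$ and $W^-$ of $L'$, respectively. The set
\[
V=W^+\cup\{z\in L:d(z,p_i)<2^{-n_i}\rho_i\}
\]
is an open neighborhood of $x$ in $L$, and it misses both $E_i$ and $W^-$. Its boundary $D$ in $L$ lies in the closed $2\rho_i$-ball about $p_i$, hence in $X_{t_i}$. Moreover, $D$ misses $W^+\cup W^-$. Since
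\[
L'\cap\Gamma_i\subset L'\cap(M_i^+\cup M_i^-)\subset W^+\cup W^-,
\]
it follows that $D$ misses $\Gamma_i$. By the claim, $D$ is thin at $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We use induction on $\delta$. Note that $K_\delta(O)=O\cap K_\delta(X)$ for every open $O\subset X$. Put $K=K_\delta(X)$, $Y=X\setminus K$ and $\xi=\omega+\delta$, so that $K_\delta(Y)=\emptyset$.

First, between any two disjoint closed subsets of $Y$ there is a partition with $\trind\leq\xi$. If $\delta=0$, then $Y$ is locally finite-dimensional, so $\trind Y\leq\omega$. If $\delta=\delta'+1$, then $K_{\delta'}(Y)$ is locally finite-dimensional, and the inductive hypothesis applies. If $\delta$ is a limit ordinal, then $Y$ is covered by the open sets $X\setminus K_{\delta'}(X)$, $\delta'<\delta$. By the inductive hypothesis they have $\trind\leq\omega+\delta'+2<\xi$, so $\trind Y\leq\xi$.

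Given disjoint closed sets in $X$, Proposition~\ref{reduction} now provides a partition $L$ between them which satisfies $(*)$ and has $\trind(L\setminus K)\leq\xi$.

Let $D\subset L$ be closed and thin at $K$. Points of the open subset $D\setminus K$ have arbitrarily small neighborhoods in $D$ with boundaries of $\trind<\xi$. Points of $D\cap K$ have arbitrarily small neighborhoods in $D$ whose boundaries lie in $K$, and these boundaries are finite-dimensional when the neighborhoods are small enough. Since $\xi\geq\omega$, we obtain $\trind D\leq\xi$. Together with $(*)$ and $\trind(L\setminus K)\leq\xi$, this gives $\trind L\leq\xi+1$.
\end{proof}

\section{Proof of Theorem 1.2}

Let $\lambda=\omega+\omega\cdot\delta$ and $\alpha=\lambda+n$. Then $S_\alpha=S_\lambda\times I^n$ consists of the \emph{core} $\{\infty\}\times I^n$ and the clopen \emph{pieces} $S_\gamma\times I^n=S_{\gamma+n}$, $\gamma<\lambda$. Each piece is either a cube or has the form $S_{\omega+\omega\cdot\delta'+n'}$ with $\delta'<\delta$ and $n'<\omega$.

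\medskip\noindent
\emph{Upper bounds for $n\geq1$.} By induction on $\delta$, the set $K_\delta(S_\alpha)$ lies in the core. Indeed, a piece which is not a cube has finite-dimensional $K_{\delta'}$ for some $\delta'<\delta$, so every piece has empty $K_\delta$. Theorem~\ref{general} therefore gives $\trind S_\alpha\leq\omega+\delta+2$. It also shows that
\begin{equation}\label{pieces}
\text{disjoint closed sets in a piece have a partition with }\trind\leq\omega+\delta.
\end{equation}

Let $n=1$, and enumerate the pieces as $S_{\gamma_k}\times I$, $k\in\N$. Fix $t$ and $\sigma$ with $0<t-\sigma<t+\sigma<1$. By \eqref{pieces}, there is a partition $L_k$ in the $k$th piece between $S_{\gamma_k}\times[0,t-\sigma/k]$ and $S_{\gamma_k}\times[t+\sigma/k,1]$ with $\trind L_k\leq\omega+\delta$. Then $L=\{(\infty,t)\}\cup\bigcup_kL_k$ is a partition in $S_\alpha$ between $S_\lambda\times[0,t-\sigma]$ and $S_\lambda\times[t+\sigma,1]$. The point $(\infty,t)$ has a base of clopen neighborhoods in $L$, so $\trind L\leq\omega+\delta$.

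After discarding finitely many pieces, one or two disjoint partitions of this kind bound an arbitrarily small neighborhood of a given point of the core. Points outside the core are covered by \eqref{pieces}. Hence $\trind S_{\lambda+1}\leq\omega+\delta+1$.

\medskip\noindent
\emph{Lower bounds for $n\geq1$.} Define the \emph{cubes of $S_\beta$} recursively. The only cube of $S_0$ is $S_0$ itself. The cubes of $S_{\beta+1}$ are the sets $Q\times I$, where $Q$ is a cube of $S_\beta$. For limit $\beta$, the cubes of $S_\beta$ are those of all $S_\gamma$, $\gamma<\beta$.

Let $P$ be a finite-dimensional cube and $M\subset S_\beta\times P$ a closed set. We call $M$ \emph{essential over $S_\beta$} if the following holds for every cube $Q$ of $S_\beta$. Whenever, for each pair $Q^-,Q^+$ of opposite faces of $Q$, a partition in $Q\times P$ between $Q^-\times P$ and $Q^+\times P$ is chosen, the set $M\cap(Q\times P)$ has a point lying in all these partitions. By Brouwer's theorem, $S_\beta\times P$ is essential over $S_\beta$.

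For $\alpha=\lambda+n$ as above, call a closed set $M\subset S_\alpha\times P$ \emph{almost essential over $S_\alpha$} if its trace on $S_{\gamma+n}\times P$ is essential over $S_{\gamma+n}$ for all but finitely many $\gamma<\lambda$. An essential set is almost essential.

Suppose we intersect an almost essential set with partitions between the pairs of faces given by $r$ of the coordinates of $I^n$. By the definition, the result is almost essential over $S_{\lambda+(n-r)}$, with $P$ replaced by $I^r\times P$.

\begin{lemma}\label{lower}
Let $\alpha=\omega+\omega\cdot\delta+n$, and let $M=M_1\cup\dots\cup M_r$ be almost essential over $S_\alpha$, where all $M_j$ are closed. Then:
\begin{itemize}
\item[(a)] $\trind M_j\geq\omega+\delta$ for some $j$;
\item[(b)] if $r\leq n$, then $\trind M_j>\omega+\delta$ for some $j$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\delta$, for all $n$, $r$ and $P$ at once.

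(a) Suppose that $\trind M_j\leq\xi<\omega+\delta$ for all $j$. If $\xi$ is finite, then $\dim M\leq\xi$ by the sum theorem. But $M$ is essential over cubes of arbitrarily large dimension, which contradicts the Eilenberg--Otto theorem on partitions.

If $\xi=\omega+\delta'$ with $\delta'<\delta$, choose $\gamma=\omega+\omega\cdot\delta'+k$ with $r\leq k<\omega$ such that the trace of $M$ on $S_{\gamma+n}\times P$ is essential over $S_{\gamma+n}$. This trace contradicts (b) for $\delta'$.

(b) Suppose that $\trind M_j\leq\omega+\delta$ for all $j$. Consider the pair of faces of $S_\alpha\times P$ given by the $j$th coordinate of $I^n$. By compactness, $M_j$ has a partition between its traces on these faces which is covered by finitely many closed sets of $\trind<\omega+\delta$. There is a partition $L_j$ in $S_\alpha\times P$ between the two faces whose trace on $M_j$ lies in that partition \cite[Lemma 1.2.9]{en}.

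The set $M\cap L_1\cap\dots\cap L_r$ is almost essential over $S_{\lambda+(n-r)}$. It is also a finite union of closed sets of $\trind<\omega+\delta$. This contradicts (a).
\end{proof}

Let $n\geq1$, and let $V$ be any open neighborhood of $(\infty,0,\dots,0)$ in $S_\alpha$ whose closure misses $S_\lambda\times I^{n-1}\times\{1\}$. Then $V$ contains $S'\times[0,\sigma]^{n-1}\times\{0\}$ for some $0<\sigma\leq 1$ and some set $S'$ obtained from $S_\lambda$ by removing finitely many summands. The boundary of $V$ meets $S'\times[0,\sigma]^{n-1}\times I$ in a partition between the bottom and the top.

Rescale $[0,\sigma]^{n-1}$ to $I^{n-1}$. We see that the boundary of $V$ contains a copy of a set which is almost essential over $S_{\lambda+(n-1)}$. By Lemma~\ref{lower} with $r=1$, this boundary has $\trind\geq\omega+\delta$, and the inequality is strict if $n\geq2$. Thus $\trind S_{\lambda+1}\geq\omega+\delta+1$, and $\trind S_{\lambda+n}\geq\omega+\delta+2$ for $n\geq2$. The theorem is proved for $n\geq1$.

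\medskip\noindent
\emph{The case $n=0$.} The point $\infty$ has a base of clopen neighborhoods in $S_\lambda$. Hence
\[
\trind S_\lambda=\sup_{\gamma<\lambda}\trind S_\gamma=\sup_{\gamma<\lambda}\trind S_{\gamma+2}.
\]
This equals $\omega$ if $\delta=0$. For $\delta>0$ it equals $\sup_{\delta'<\delta}(\omega+\delta'+2)$. The last ordinal is $\omega+\delta+1$ if $\delta$ is a successor, and $\omega+\delta$ if $\delta$ is a limit ordinal. This completes the proof of Theorem~\ref{smirnov}.

\section{Some corollaries and applications}

Proposition~\ref{reduction} makes no assumption on the dimension of $X\setminus K$, so it applies to the compactness degree as well.

\begin{proof}[Proof of Theorem~\ref{compactness}]
Let $K$ be the closed set of points at which $X$ is not locally compact. Proposition~\ref{reduction} gives a partition $L$ satisfying $(*)$ between any point and any closed set not containing it.

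Let $D\subset L$ be closed and thin at $K$. Points of $D\setminus K$ have compact neighborhoods in $D$. Points of $D\cap K$ have arbitrarily small neighborhoods in $D$ whose boundaries are closed subsets of $K$. Since $K$ is locally compact, these boundaries are compact when the neighborhoods are small enough. So $\cmp D\leq0$. As $L\setminus K$ is locally compact, $(*)$ yields $\cmp L\leq1$. Hence $\cmp X\leq2$.

For $Z_n$ the set $K$ is the sphere $\partial I^n\times\{0\}$, so $\cmp Z_n\leq2$. If $n\geq2$, then $Z_n$ contains a closed copy of $Z_2$, and $\cmp Z_2=2$ by \cite{gn} (see also \cite{an}).
\end{proof}

We return to finite $C$-spaces. A space is strongly countable-dimensional if it is a countable union of closed finite-dimensional subspaces.

\begin{corollary}
Let $X$ be a strongly countable-dimensional finite $C$-space. Then $K_\delta(X)$ is compact and finite-dimensional for some $\delta<\omega_1$, and for every such $\delta$ we have $\trind X\leq\omega+\delta+2$. In particular, $\trind X\leq\omega+2$ if $X$ has a finite-dimensional compact subset $K$ such that all closed sets missing $K$ are finite-dimensional.
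\end{corollary}

\begin{proof}
By \cite[Corollary 2.6]{va}, the closed set $K_0(X)$ lies in a compact set. By the Baire theorem, every nonempty strongly countable-dimensional compactum has a nonempty finite-dimensional open subset. So the compact sets $K_\delta(X)$ strictly decrease until they become empty, and this happens at a countable stage.

If $K_0(X)=\emptyset$, take $\delta=0$. Otherwise, by compactness, there is a last nonempty set $K_\delta(X)$. It is locally finite-dimensional and compact, hence finite-dimensional. Theorem~\ref{general} now applies. In the last assertion $K_0(X)\subset K$, so we may take $\delta=0$.
\end{proof}

The bound of Theorem~\ref{general} is unaffected by finite-dimensional factors.

\begin{corollary}
If $K_\delta(X)$ is locally finite-dimensional, then $\trind(X\times Y)\leq\omega+\delta+2$ for every finite-dimensional space $Y$.
\end{corollary}

\begin{proof}
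The operation $K_0$ is monotone with respect to closed subspaces. Hence, by transfinite induction, $K_\delta(X\times Y)\subset K_\delta(X)\times Y$. The latter space is locally finite-dimensional.
\end{proof}

Finally, we determine the Smirnov compacta on which the two transfinite dimensions agree.

\begin{corollary}
Let $\omega\leq\alpha<\omega_1$. Then $\trind S_\alpha=\trInd S_\alpha$ if and only if $\alpha=\lambda+n$, where $n\leq2$ and $\lambda$ is either $\omega$ or an ordinal of the form $\omega^\omega\cdot\zeta$ with $\zeta>0$.
\end{corollary}

\begin{proof}
Write $\alpha=\omega+\omega\cdot\delta+n$, and recall that $\trInd S_\alpha=\alpha$ \cite{sm}. If $\delta$ is a successor, then $\omega\cdot\delta\geq\delta+\omega$, so $\trind S_\alpha<\alpha$ by Theorem~\ref{smirnov}.

Otherwise $\trind S_\alpha=\omega+\delta+\min\{n,2\}$. This equals $\alpha$ exactly when $n\leq2$ and $\omega\cdot\delta=\delta$. The last equation means that $\delta=\omega^\omega\cdot\zeta$ for some $\zeta\geq0$. For $\zeta>0$ we then have $\omega+\omega\cdot\delta=\delta$.
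\end{proof}

\end{document}
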